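\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
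\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\DD}{\mathsf D}
\newcommand{\KK}{\mathrm K}
\newcommand{\CC}{\mathrm C}
\newcommand{\PP}{\mathrm P}
\newcommand{\QQ}{\mathrm Q}
\newcommand{\tp}{{\mathsf T}}

\title[Finite displacements and curved spaces]{Matrix displacement convexity along density flows:\\ finite displacements and curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shenfeld proved that in flat space the entropy is matrix displacement convex along a class of density flows which includes optimal transport, entropic interpolation, and mean-field games. His matrix differential inequalities are shown here to be the second-order Taylor coefficients of Hamilton--Jacobi inequalities valid for displacements of any size. In this stronger form the theorem extends, with viscosity and mean-field couplings, to every closed normal homogeneous space. Conversely, these are the only closed manifolds on which an entropy matrix built from a fixed frame can be matrix displacement convex. A pointwise entropy tensor is also constructed for entropic interpolation on closed manifolds. It is matrix displacement convex if and only if the sectional curvature is nonnegative and the Ricci tensor is parallel. Applications include a sharp turnpike bound in relative entropy, uniform in the coupling, and log-determinant local logarithmic Sobolev inequalities in variable curvature.
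\end{abstract}

\maketitle

\section{Introduction}

Optimal transport, Schr\"odinger bridges, and mean-field games with quadratic cost lead to the same pair of equations on an $n$-dimensional Riemannian manifold $(M,g)$:
\begin{equation}
\label{eq:flow}
\begin{cases}
\partial_t\rho_t+\dv(\rho_t\nabla\theta_t)=0,\\
\partial_t\theta_t+\frac12|\nabla\theta_t|^2+\frac{\sigma^2}{2}\frac{\Delta\rho_t^{1/2}}{\rho_t^{1/2}}+V_t=0,
\end{cases}
\qquad V_t:=U_t-W*\rho_t-f(\rho_t),\qquad t\in[0,\tau].
\end{equation}
Here $\rho_t$ is a probability density, $\sigma\ge0$ is the viscosity, $U_t$ is an external potential, $W*\rho_t(x):=\int W(x,y)\diff\rho_t(y)$ is a nonlocal coupling, and $f$ is a local coupling. A flow with $U=W=f=0$ will be called \emph{free}. The free equations are those of optimal transport when $\sigma=0$ and of entropic interpolation when $\sigma>0$.

\subsection{Matrix displacement convexity and curvature}

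The entropy $E(t):=\int\log\rho_t\diff\rho_t$ is convex along Euclidean optimal transport (McCann \cite{McCann}), along entropic interpolation (L\'eonard \cite{Leonard}), and along first-order mean-field games (Gomes--Seneci \cite{GS}). In the first two cases $e^{-E(t)/n}$ is known to be concave by work of Erbar--Kuwada--Sturm \cite{EKS} and Ripani \cite{Ripani}. In flat space Shenfeld \cite{Shenfeld} strengthened all of these results. He considered the matrices
\[
\cS(t):=\int\nabla\rho_t\otimes_S\nabla\theta_t\diff x,\quad \cI(t):=\int(\nabla\log\rho_t)^{\otimes2}\diff\rho_t,\quad \cT_\pm:=\cS\pm\frac\sigma2\cI,\quad \cE(t):=\int_0^t\cS(s)\diff s,
\]
for which $E(t)=E(0)+\Tr[\cE(t)]$, and introduced the following notion.

\begin{definition}[\cite{Shenfeld}]
\label{def:mdc}
A curve $\cE(t)$ of symmetric matrices is \emph{matrix displacement convex} if $e^{-\langle w,\cE(t)w\rangle}$ is a concave function of $t$ for each unit vector $w$.
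\end{definition}

The main theorem of \cite{Shenfeld} says that if $U_t$ is convex, $W$ is a concave function of $x-y$, and $f$ is non-decreasing, then
\begin{equation}
\label{eq:shenfeld}
\partial_t\cT_\pm\succeq\cT_\pm^2,\qquad \partial_t\cS\succeq\cS^2+\frac{\sigma^2}{4}\cI^2,
\end{equation}
so that $\cE$ is matrix displacement convex. The extension to curved spaces was left open in \cite[Remark 1.2]{Shenfeld}.

Two special flows have been treated on curved spaces. Eskenazis--Shenfeld \cite{ES} proved matrix differential inequalities for the heat flow in constant curvature. For optimal transport, Aishwarya--Rotem--Shenfeld \cite{ARS} defined an entropy tensor along each transport geodesic and proved that its convexity is equivalent to nonnegative sectional curvature (see \cite{KM} for an earlier characterization). That theory has been carried to Alexandrov spaces by Serres \cite{Serres} and to weighted intermediate Ricci curvature by Lin--Wang \cite{LW}. It does not allow for viscosity or couplings. The present work strengthens \eqref{eq:shenfeld} in flat space, and determines the closed manifolds on which matrix displacement convexity holds when viscosity and couplings are present.

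\subsubsection{Hamilton--Jacobi inequalities}

Let $u_t^\pm:=\theta_t\pm\frac\sigma2\log\rho_t$. On $\R^n$ define the \emph{displacement profiles}
\[
\Psi_\pm(t,w):=\int\left[u_t^\pm(x)+\langle w,\nabla u_t^\pm(x)\rangle-u_t^\pm(x+w)\right]\diff\rho_t(x),\qquad w\in\R^n.
\]

\begin{theorem*}[Theorem \ref{thm:HJ}]
Along a nice flow on $\R^n$ with $U_t$ convex, $W$ concave, and $f$ non-decreasing,
\begin{equation}
\label{eq:HJ_intro}
\partial_t\Psi_\pm(t,w)\ge\frac12|\nabla_w\Psi_\pm(t,w)|^2\qquad\text{for all }t\in[0,\tau],\ w\in\R^n.
\end{equation}
\end{theorem*}

Since $\Psi_\pm(t,w)=\frac12\langle w,\cT_\pm(t)w\rangle+O(|w|^3)$, the inequalities \eqref{eq:shenfeld} are what remains of \eqref{eq:HJ_intro} as $w\to0$. Large $w$ carry further information. For instance, \eqref{eq:shenfeld} bounds the Fisher information of $\rho_t$, and such a bound is compatible with a vacuum. In contrast, \eqref{eq:HJ_intro} gives Gaussian lower bounds on the mass of distant sets, with constants independent of $U$, $W$, and $f$ (Theorem \ref{thm:turnpike}).

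The proof compares a flow with its translates by means of the monotonicity computation of Lasry--Lions \cite{LL}. Comparison with translates is a known route to Sobolev estimates for mean-field games \cite{PS,GM}. The observation made here is that it yields a closed differential inequality in the variables $(t,w)$.

\subsubsection{Matrix displacement convexity on manifolds}

On a manifold the tensor $\nabla\rho_t\otimes_S\nabla\theta_t$ cannot be integrated until directions at different points have been matched. This is done by a \emph{frame}, meaning linearly independent vector fields $Z_1,\dots,Z_N$ such that
\begin{equation}
\label{eq:frame}
\sum_{a=1}^N\langle Z_a(x),v\rangle^2=|v|^2\qquad\text{for all }x\in M,\ v\in T_xM.
\end{equation}
Independence is over the constants, so $N$ may exceed $n$. Every closed manifold has frames, for instance the gradients of the coordinates of an isometric embedding not contained in a hyperplane. Let $\cS(t)$ be the symmetric part of the matrix $\big(\int Z_a\rho_t\,Z_b\theta_t\big)_{a,b}$ and let $\cE(t):=\int_0^t\cS$. Then $E(t)=E(0)+\Tr[\cE(t)]$, and the coordinate frame of $\R^n$ gives the matrices of \cite{Shenfeld}.

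\begin{theorem*}[Theorem \ref{thm:matrix}, Theorem \ref{thm:rigidity}]
Fix $\sigma\ge0$ and a frame on a closed manifold $M$. If the $Z_a$ are Killing fields, then $\cE$ is matrix displacement convex along every nice flow with $U=0$, $W$ invariant and conditionally positive definite, and $f$ non-decreasing. If some $Z_a$ is not a Killing field, this fails already for a free flow. A frame of Killing fields exists if and only if $M$ is normal homogeneous.
\end{theorem*}

The Hamilton--Jacobi inequality also extends to these spaces, with translations replaced by the flows of the Killing fields. The trace of the resulting matrix inequality has the dimension $n$ rather than $N$. Killing fields have been used before to study Fisher information, on Lie groups by Chirikjian \cite{Chirikjian} and on spheres by Guillen--Silvestre \cite{GuSi} and Imbert--Silvestre--Villani \cite{ISV}.

It is also asked in \cite[Remark 1.2]{Shenfeld} which other functionals are matrix displacement convex. Proposition \ref{prop:internal} shows that, among internal energies on $\R^n$ with $n\ge2$, only multiples of the entropy are.

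\subsubsection{Pointwise matrix differential inequalities}

Without symmetry, directions can still be matched along the motion of the particles, as in \cite{ARS}. When $\sigma>0$ the particles diffuse, and parallel transport has to be replaced by the evolution generated by the Lichnerowicz Laplacian (Remark \ref{rem:forced}). This leads to an entropy tensor $\bE$ (Definition \ref{def:tensor}) which reduces to the tensor of \cite{ARS} when $\sigma=0$.

\begin{theorem*}[Theorem \ref{thm:tensor}, Theorem \ref{thm:tensor_entropy}]
Let $M$ be closed and $\sigma>0$. The entropy tensor is matrix displacement convex along every nice entropic interpolation if and only if $M$ has nonnegative sectional curvature and parallel Ricci tensor. For each $\kappa\in\R$, the conditions $\sec\ge\kappa$ and $\nabla\Ric=0$ are together equivalent to a matrix differential inequality.
\end{theorem*}

Manifolds with parallel Ricci tensor are locally products of Einstein manifolds. The theorem therefore gives one answer to the question, raised in \cite[Section 1.1.1]{Shenfeld}, of which convexity describes Einstein manifolds with a lower sectional curvature bound. For $\kappa=0$ the two conditions are the hypotheses of Hamilton's matrix Harnack estimate \cite{Hamilton93}, and the proof starts from the same evolution equation for the Hessian. The additional ingredient is an inequality of Kadison type \cite{Kadison} for the Lichnerowicz evolution.

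\subsubsection{Intrinsic dimensional functional inequalities}

Three applications are given in Section \ref{sec:applications}.
\begin{itemize}
\item \textbf{Theorem \ref{thm:growth}.} Two-sided log-determinant bounds on the entropy growth on normal homogeneous spaces.
\item \textbf{Theorem \ref{thm:turnpike}.} A turnpike bound on the relative entropy between $\rho_t$ and its translates. On $\R^n$ it is sharp, and its infinitesimal form is the Fisher information bound of \cite{Shenfeld}.
\item \textbf{Theorem \ref{thm:LSI}.} The Euclidean local logarithmic Sobolev inequalities of \cite{ES}, on every closed manifold with $\sec\ge0$ and $\nabla\Ric=0$.
\end{itemize}

\begin{remark}
As in \cite{Shenfeld}, the results concern classical solutions. Domains with boundary are not considered, and neither are the nonsmooth optimal transport geodesics allowed in \cite{ARS,LW,Serres}. The converse statements refer to the entropy matrix and the entropy tensor as defined here.
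\end{remark}

\subsection{Examples of spaces and couplings}

\begin{example}[Spheres]
On the unit sphere in $\R^{n+1}$ the fields $x_i\partial_j-x_j\partial_i$, $i<j$, form a frame of Killing fields. The entropy matrix is therefore matrix displacement convex along first- and second-order mean-field games on the sphere with any non-decreasing $f$ and, for instance, $W(x,y)=e^{\langle x,y\rangle}$.
\end{example}

\begin{example}[Normal homogeneous spaces]
A compact connected Lie group with a bi-invariant metric is normal homogeneous, and so is its quotient by any closed subgroup. This covers flat tori and, with their quotient metrics, projective spaces and Grassmann, Stiefel, and flag manifolds. A non-round ellipsoid in $\R^3$ is not homogeneous. None of its frames gives a convex entropy matrix, although its curvature is positive.
\end{example}

\begin{example}[Parallel Ricci tensor]
Theorem \ref{thm:tensor} applies, with a suitable $\kappa$, to every closed Einstein manifold and every closed locally symmetric space. One may take $\kappa=0$ for compact symmetric spaces and their quotients, which need not be homogeneous.
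\end{example}

\subsection*{Organization of paper}
Section \ref{sec:prelim} fixes the setting. Section \ref{sec:flows} computes time derivatives along the flows. The main theorems and their converses are proved in Section \ref{sec:main}, and the applications in Section \ref{sec:applications}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Assumptions}
Throughout, $M$ is either $\R^n$ or a closed (compact, connected, without boundary) Riemannian manifold. The functions $U$, $W$, $f$ are smooth on $[0,\tau]\times M$, $M\times M$, $(0,\infty)$ respectively, and $W$ is symmetric.

\begin{definition}[Nice flows]
A solution $(\rho_t,\theta_t)$ of \eqref{eq:flow} is \emph{nice} if it is smooth on $[0,\tau]\times M$ and each $\rho_t$ is a positive probability density. If $M=\R^n$ it is also required, uniformly in $t$, that $\rho_t$ decays faster than any power of $|x|$, and that $\theta_t$, $\log\rho_t$, $U_t$, $W$, $f(\rho_t)$ and each of their spatial derivatives grow at most polynomially.
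\end{definition}

The conditions at infinity serve only to justify integration by parts and differentiation under the integral sign, which are postulated in \cite{Shenfeld}. In statements about \emph{every} nice flow, $\tau>0$ is arbitrary.

\subsection{Notation}
Integrals with no indicated measure are taken against the Riemannian volume, and densities are identified with measures. Symmetric $2$-tensors are identified with self-adjoint endomorphisms, $\succeq$ is the semidefinite order, and $\otimes_S$ is the symmetrized tensor product. On tensors $\Delta$ is the trace of the second covariant derivative. Components are taken in an orthonormal basis. The curvature tensor is normalized so that $R(v,v',v,v')$ is the sectional curvature for orthonormal $v,v'$. Thus $\Ric_{ij}=\sum_kR_{ikjk}$.

\subsection{Definitions}
Let $Z_1,\dots,Z_N$ be a smooth frame. On $\R^n$ this is always the coordinate frame. For $w\in\R^N$ put $Z_w:=\sum_aw^aZ_a$ and let $\gamma_w$ be the time-one map of $Z_w$, so that $\gamma_w(x)=x+w$ on $\R^n$. The frame is \emph{Killing} if each $Z_a$ is a Killing field. In that case each $\gamma_w$ is an isometry and $\dv Z_w=0$.

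Define $N\times N$ matrices, with $\cS$ symmetric and $\cA$ antisymmetric, by
\[
(\cS+\cA)_{ab}(t):=\int Z_a\rho_t\,Z_b\theta_t,\quad
\cI_{ab}(t):=\int Z_a\log\rho_t\,Z_b\log\rho_t\diff\rho_t,\quad
\cG_{ab}(t):=\int\langle Z_a,Z_b\rangle\diff\rho_t,
\]
and set $\cT_\pm:=\cS\pm\frac\sigma2\cI$ and $\cE(t):=\int_0^t\cS(s)\diff s$. By \eqref{eq:frame} and the continuity equation,
\[
S:=\Tr[\cS]=\int\langle\nabla\rho_t,\nabla\theta_t\rangle=\partial_tE,\qquad I:=\Tr[\cI]=\int|\nabla\log\rho_t|^2\diff\rho_t .
\]
Condition \eqref{eq:frame} says that the adjoint of $w\mapsto Z_w(x)$ is an isometric embedding. Hence $|Z_w|\le|w|$ and $\sum_a|Z_a|^2=n$. Together with linear independence this gives
\begin{equation}
\label{eq:G}
0\prec\cG\preceq\Id,\qquad\Tr[\cG]=n.
\end{equation}
On $\R^n$ one has $\cG=\Id$ and, by integration by parts, $\cA=0$.

\begin{definition}[Displacement profiles]
For a Killing frame, $w\in\R^N$, and $u_t^\pm:=\theta_t\pm\frac\sigma2\log\rho_t$, let
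\begin{align*}
\Psi_\pm(t,w)&:=\int\left(u_t^\pm+Z_wu_t^\pm-u_t^\pm\circ\gamma_w\right)\diff\rho_t,\\
\Xi_\pm^a(t,w)&:=\int Z_a\left(u_t^\pm-u_t^\pm\circ\gamma_w\right)\diff\rho_t\qquad(a=1,\dots,N),\\
\Lambda(t,w)&:=\int\left(V_t\circ\gamma_w-V_t-Z_wV_t\right)\diff\rho_t,
\end{align*}
and let $\cR(t)$ be the symmetric matrix with $\langle w,\cR(t)w\rangle=\int Z_wZ_wV_t\diff\rho_t$.
\end{definition}

The vector $\Xi_\pm$ plays the role of the gradient of $\Psi_\pm$. Indeed $\partial_r(h\circ\gamma_{rw})=Z_w(h\circ\gamma_{rw})$ for any function $h$, so
\begin{equation}
\label{eq:radial}
\partial_r\Psi_\pm(t,rw)=\langle w,\Xi_\pm(t,rw)\rangle,
\end{equation}
and $\Xi_\pm=\nabla_w\Psi_\pm$ when the fields $Z_a$ commute.

\begin{definition}[Admissible data]
Given a Killing frame, $(U,W,f)$ is \emph{admissible} if $U_t$ is convex (hence constant in $x$ when $M$ is closed), $f$ is non-decreasing, and one of the following holds.
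\begin{enumerate}[(a)]
\item $M=\R^n$ and $W(x,y)$ is concave in $x$.
\item $W(\gamma_wx,\gamma_wy)=W(x,y)$ for all $w$, and $\iint W\diff(\mu-\nu)^{\otimes2}\ge0$ for all probability densities $\mu,\nu$ (rapidly decaying if $M=\R^n$).
\end{enumerate}
\end{definition}

\begin{definition}[Normal homogeneous spaces]
\label{def:normal}
$M$ is \emph{normal homogeneous} if a connected Lie group $G$, not necessarily compact, with a bi-invariant Riemannian metric acts transitively on $M$ by isometries, and each orbit map $G\ni\gamma\mapsto\gamma x$ is a Riemannian submersion.
\end{definition}

The remaining definitions involve no frame. Along a nice flow let
\[
\DD^\pm h:=\partial_th+\langle\nabla u_t^\pm,\nabla h\rangle\pm\frac\sigma2\Delta h
\]
for functions $h$. Now let $M$ be closed, fix $\kappa\in\R$, and put $\bar R_{ikjl}:=R_{ikjl}-\kappa(\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj})$. Thus $\sec\ge\kappa$ means that $\bar R(v,v',v,v')\ge0$ for all $v,v'$. For symmetric tensors $A$ define
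\begin{gather*}
\KK(A)_{ij}:=\sum_{k,l}\left(2\bar R_{ikjl}A_{kl}-\bar R_{iklk}A_{lj}-A_{il}\bar R_{lkjk}\right),\\
\DD^\pm A:=\partial_tA+\nabla_{\nabla u_t^\pm}A\pm\frac\sigma2\left(\Delta A+\KK(A)\right).
\end{gather*}
For $\kappa=0$ the operator $\Delta+\KK$ is the Lichnerowicz Laplacian $\Delta_L$. In general
\begin{equation}
\label{eq:K}
\Delta A+\KK(A)=\Delta_LA+2\kappa\left(nA-\Tr[A]\Id\right),\qquad\KK(\Id)=0,\qquad\Tr[\KK(A)]=0.
\end{equation}
Given a smooth symmetric tensor field $A$, solve $\DD^+A_s=0$ backward on $[0,t]$ with $A_t=A$, and set $\Pi_t^+A:=A_0$. Likewise solve $\DD^-A_s=0$ forward on $[t,\tau]$ with $A_t=A$, and set $\Pi_t^-A:=A_\tau$. These are linear parabolic systems (transport equations if $\sigma=0$) with smooth coefficients, so they have unique smooth solutions. Duhamel's formula gives, for every smooth family $(A_t)$,
\begin{equation}
\label{eq:duhamel}
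\partial_t\left(\Pi_t^\pm A_t\right)=\Pi_t^\pm\left(\DD^\pm A_t\right).
\end{equation}

\begin{definition}[Entropy tensor]
\label{def:tensor}
Let $\bT_\pm(t):=-\Pi_t^\pm(\nabla^2u_t^\pm)$ and $\bV_\pm(t):=\Pi_t^\pm(\nabla u_t^\pm\otimes\nabla u_t^\pm)$. For $\kappa=0$, points $x,y\in M$, and a linear isometry $\iota:T_xM\to T_yM$, let
\[
\bS(t):=\frac12\left(\bT_+(t,x)+\iota^{-1}\bT_-(t,y)\iota\right),\qquad\bE(t):=\int_0^t\bS(s)\diff s.
\]
The \emph{entropy tensor} $\bE$ is called matrix displacement convex if Definition \ref{def:mdc} holds for every $(x,y,\iota)$.
\end{definition}

For a free flow with $\sigma=0$, the maps $\Pi_t^\pm$ are parallel transports along the geodesics $s\mapsto\exp_x(s\nabla\theta_0(x))$. If $y$ is the endpoint of this geodesic and $\iota$ is parallel transport along it, then $\bE$ is the entropy tensor of \cite{ARS}.

\section{Density flows}
\label{sec:flows}

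This section computes the time derivatives of $\Psi_\pm$, $\cS$, and $\bT_\pm$. The first two lemmas are standard.

\begin{lemma}[Equations for $u_t^\pm$]
\label{lem:u}
Along a nice flow,
\begin{equation}
\label{eq:HJB}
\partial_tu_t^\pm+\frac12|\nabla u_t^\pm|^2\pm\frac\sigma2\Delta u_t^\pm+V_t=0.
\end{equation}
For smooth $h_t$ (of polynomial growth together with its derivatives, if $M=\R^n$),
\begin{equation}
\label{eq:duality}
\partial_t\int h_t\diff\rho_t=\int\DD^\pm h_t\diff\rho_t .
\end{equation}
\end{lemma}

\begin{proof}
With $\ell:=\log\rho_t$, the system \eqref{eq:flow} reads
\[
\partial_t\ell+\langle\nabla\ell,\nabla\theta\rangle+\Delta\theta=0,\qquad
\partial_t\theta+\frac12|\nabla\theta|^2+\frac{\sigma^2}8|\nabla\ell|^2+\frac{\sigma^2}4\Delta\ell+V=0.
\]
Adding $\pm\frac\sigma2$ times the first equation to the second gives \eqref{eq:HJB}. The continuity equation gives $\partial_t\int h\diff\rho_t=\int(\partial_th+\langle\nabla\theta,\nabla h\rangle)\diff\rho_t$. Since $\int(\Delta h+\langle\nabla\ell,\nabla h\rangle)\diff\rho_t=0$, this is \eqref{eq:duality}.
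\end{proof}

\begin{lemma}[Free flows with given initial values]
\label{lem:free}
Let $M$ be closed, $\sigma\ge0$, $\theta$ a smooth function, and $\rho$ a smooth positive probability density. For each small $\tau>0$ there is a nice free flow on $[0,\tau]$, such that $(\rho_0,\theta_0)\to(\rho,\theta)$ in $C^\infty$ as $\tau\to0$.
\end{lemma}

\begin{proof}
For $\sigma=0$ the method of characteristics gives a short-time solution with $(\rho_0,\theta_0)=(\rho,\theta)$. For $\sigma>0$ and smooth $\phi,\psi>0$ set
\begin{equation}
\label{eq:bridge}
\phi_t:=e^{\sigma t\Delta/2}\phi,\quad\psi_t:=e^{\sigma(\tau-t)\Delta/2}\psi,\quad\rho_t:=\frac{\phi_t\psi_t}{\int\phi_t\psi_t},\quad\theta_t:=\frac\sigma2\log\frac{\psi_t}{\phi_t}.
\end{equation}
The integral $\int\phi_t\psi_t$ does not depend on $t$. Up to constants $u_t^+=\sigma\log\psi_t$ and $u_t^-=-\sigma\log\phi_t$, and these solve \eqref{eq:HJB} with $V=0$. For $\sigma>0$ the two equations \eqref{eq:HJB} are equivalent to \eqref{eq:flow}, so \eqref{eq:bridge} is a nice free flow. Now take $\phi=\rho^{1/2}e^{-\theta/\sigma}$ and $\psi=\rho^{1/2}e^{\theta/\sigma}$.
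\end{proof}

\begin{lemma}[1st derivative of the profiles $\Psi_\pm$]
\label{lem:profile}
For a Killing frame and a nice flow,
\[
\partial_t\Psi_\pm(t,w)=\frac12\int\left|\nabla\left(u_t^\pm-u_t^\pm\circ\gamma_w\right)\right|^2\diff\rho_t+\Lambda(t,w).
\]
\end{lemma}

\begin{proof}
Write $u:=u_t^\pm$ and $\tilde u:=u\circ\gamma_w$. Since $\gamma_w$ is an isometry, $\tilde u$ solves \eqref{eq:HJB} with $V$ replaced by $V\circ\gamma_w$. Subtracting the two equations,
\begin{align*}
\DD^\pm(u-\tilde u)&=-\frac12|\nabla u|^2+\frac12|\nabla\tilde u|^2+\langle\nabla u,\nabla u-\nabla\tilde u\rangle+V\circ\gamma_w-V\\
&=\frac12|\nabla u-\nabla\tilde u|^2+V\circ\gamma_w-V.
\end{align*}
Replacing $w$ by $rw$ and differentiating at $r=0$ gives $\DD^\pm(Z_wu)=-Z_wV$. Add the two identities and apply \eqref{eq:duality}.
\end{proof}

\begin{lemma}[Sign of the remainder]
\label{lem:remainder}
For a Killing frame and a nice flow with admissible data, $\Lambda\ge0$ and $\cR\succeq0$.
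\end{lemma}

\begin{proof}
The remainder $\Lambda$ is linear in $V_t$, so the three terms of $V_t$ can be treated separately. The integrand is pointwise nonnegative for $U_t$, and also for $-W*\rho_t$ in case (a).

Let $h$ be $f(\rho_t)$, or $W*\rho_t$ in case (b), and let $\nu:=\rho_t\circ\gamma_w^{-1}$. It suffices to prove
\begin{equation}
\label{eq:rearrange}
\int(h\circ\gamma_w-h)\diff\rho_t=\int h\,(\nu-\rho_t)\le0\qquad\text{for all }w.
\end{equation}
Indeed, the left side is then maximal at $w=0$. Hence $\int Z_wh\diff\rho_t=0$, and the contribution of $-h$ to $\Lambda$ is nonnegative.

For $h=W*\rho_t$, invariance gives $\iint W\diff\nu^{\otimes2}=\iint W\diff\rho_t^{\otimes2}$, so
\[
\int h\,(\nu-\rho_t)=-\frac12\iint W\diff(\nu-\rho_t)^{\otimes2}\le0.
\]
For $h=f(\rho_t)$, note that for every $r>0$
\[
1_{\{\rho_t>r\}}(\nu-\rho_t)\le(\nu-r)_+-(\rho_t-r)_+.
\]
The right side has integral zero because $\gamma_w$ preserves volume. So the law of the function $\rho_t$ under the measure $\nu$ is stochastically dominated by its law under the measure $\rho_t$. As $f$ is non-decreasing, \eqref{eq:rearrange} follows.

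Finally, $\Lambda(t,rw)=\frac{r^2}2\langle w,\cR(t)w\rangle+O(r^3)$, so $\cR\succeq0$.
\end{proof}

The next formula holds for any frame and will be used for the converse.

\begin{lemma}[1st derivative of $\cS(t)$ in a general frame]
\label{lem:general_frame}
Let $M$ be closed, $Z:=Z_w$, $\beta:=\dv Z$, and $Lh:=ZZh+\beta Zh$. Along a nice free flow,
\begin{equation}
\label{eq:S_general}
\partial_t\langle w,\cS w\rangle=\int\Gamma(\theta_t)\diff\rho_t+\frac{\sigma^2}2\int L\bigg(\frac{\Delta\rho_t^{1/2}}{\rho_t^{1/2}}\bigg)\diff\rho_t,\qquad\Gamma(\theta):=\frac12L|\nabla\theta|^2-\langle\nabla\theta,\nabla L\theta\rangle.
\end{equation}
If $v:=\nabla\theta$ and primes denote Lie derivatives along $Z$, then on $\{Z\ne0\}$
\begin{equation}
\label{eq:Gamma}
\Gamma(\theta)=|v'|^2-\frac12\left[g''(v,v)+\beta g'(v,v)+2g(Z,v)\diff\beta(v)\right].
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\langle w,\cS w\rangle=-\int L\theta_t\diff\rho_t$, and \eqref{eq:S_general} follows from \eqref{eq:flow}.

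Choose local coordinates in which $Z=\partial_1$, so that primes act as $\partial_1$ on components. Let $\xi:=\diff\theta=gv$, so $\xi'=g'v+gv'$. Then
\[
\frac12(|v|^2)'=\xi'(v)-\frac12g'(v,v),\qquad\frac12(|v|^2)''=\xi''(v)+|v'|^2-\frac12g''(v,v),
\]
while $\langle\nabla\theta,\nabla L\theta\rangle=\xi''(v)+\beta\xi'(v)+g(Z,v)\diff\beta(v)$. Combining these gives \eqref{eq:Gamma}.
\end{proof}

For a tangent vector $v$ let $\CC(v)_{ij}:=\sum_k(\nabla_i\Ric_{jk}+\nabla_j\Ric_{ik}-\nabla_k\Ric_{ij})v^k$.

\begin{lemma}[1st derivative and trace of $\bT_\pm(t)$]
\label{lem:tensor_der}
Along a nice flow on a closed manifold, with $u:=u_t^\pm$,
\begin{equation}
\label{eq:tensor_der}
\partial_t\bT_\pm=\Pi_t^\pm\left[(\nabla^2u)^2+R(\cdot,\nabla u,\cdot,\nabla u)\mp\frac\sigma2\CC(\nabla u)+\nabla^2V_t\right]\pm\sigma\kappa\left(n\bT_\pm-\Tr[\bT_\pm]\Id\right).
\end{equation}
Moreover, $E(t)=E(0)+\int\Tr[\bE(t)]\diff\pi(x,y)$ for every coupling $\pi$ of $\rho_0$ and $\rho_\tau$.
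\end{lemma}

\begin{proof}
By \eqref{eq:K}, $\DD^\pm(h\Id)=(\DD^\pm h)\Id$ and $\Tr[\DD^\pm A]=\DD^\pm\Tr[A]$. Hence
\begin{equation}
\label{eq:Pi_trace}
\Pi_t^\pm(\Tr[A]\Id)=\Tr[\Pi_t^\pm A]\Id.
\end{equation}
The Ricci and Bianchi identities give the standard commutation formulas (see \cite{Hamilton93,CLN})
\[
\frac12\nabla^2|\nabla u|^2=\nabla_{\nabla u}\nabla^2u+(\nabla^2u)^2+R(\cdot,\nabla u,\cdot,\nabla u),\qquad\nabla^2\Delta u=\Delta_L\nabla^2u-\CC(\nabla u).
\]
Take the Hessian of \eqref{eq:HJB} and use \eqref{eq:K}. With $B:=-\nabla^2u$ the result is
\[
\DD^\pm B=B^2+R(\cdot,\nabla u,\cdot,\nabla u)\mp\frac\sigma2\CC(\nabla u)+\nabla^2V_t\pm\sigma\kappa(nB-\Tr[B]\Id).
\]
Now \eqref{eq:tensor_der} follows from \eqref{eq:duhamel} and \eqref{eq:Pi_trace}.

If $\DD^\pm A_s=0$, then $\int\Tr[A_s]\diff\rho_s$ is constant by \eqref{eq:duality}. Therefore
\[
\int\Tr[\bT_+(t)]\diff\rho_0+\int\Tr[\bT_-(t)]\diff\rho_\tau=-\int\Delta(u_t^++u_t^-)\diff\rho_t=2\,\partial_tE(t).
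\]
Integrating in time gives the last claim.
\end{proof}

\section{Matrix differential inequalities and matrix displacement convexity}
\label{sec:main}

The Hamilton--Jacobi inequalities are proved first, and the matrix inequalities are read off from them. Section \ref{subsec:rigidity} contains the converse, and Section \ref{subsec:pointwise} treats the entropy tensor.

\begin{theorem}[Hamilton--Jacobi inequalities for $\Psi_\pm$]
\label{thm:HJ}
For a Killing frame and a nice flow,
\begin{equation}
\label{eq:HJ}
\partial_t\Psi_\pm\ge\frac12\langle\Xi_\pm,\cG^{-1}\Xi_\pm\rangle+\Lambda\qquad\text{on }[0,\tau]\times\R^N.
\end{equation}
If the data are admissible, then $\partial_t\Psi_\pm\ge\frac12|\Xi_\pm|^2$. In particular, for admissible data,
\[
\partial_t\Psi_\pm(t,rw)\ge\frac12\left(\partial_r\Psi_\pm(t,rw)\right)^2\qquad\text{for all }r\in\R,\ |w|=1,
\]
and $\partial_t\Psi_\pm\ge\frac12|\nabla_w\Psi_\pm|^2$ on $\R^n$ and on flat tori.
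\end{theorem}

\begin{proof}
Let $X:=\nabla(u_t^\pm-u_t^\pm\circ\gamma_w)$, so that $\Xi_\pm^a=\int\langle Z_a,X\rangle\diff\rho_t$. For $z:=\cG^{-1}\Xi_\pm$,
\[
0\le\int|X-Z_z|^2\diff\rho_t=\int|X|^2\diff\rho_t-\langle\Xi_\pm,\cG^{-1}\Xi_\pm\rangle.
\]
With Lemma \ref{lem:profile} this is \eqref{eq:HJ}. The other claims follow from Lemma \ref{lem:remainder}, \eqref{eq:G}, and \eqref{eq:radial}, and from $\Xi_\pm=\nabla_w\Psi_\pm$ for commuting fields.
\end{proof}

\begin{theorem}[Differential inequalities and matrix displacement convexity for $\cT_\pm(t)$ and $\cS(t)$]
\label{thm:matrix}
For a Killing frame and a nice flow,
\begin{align}
\partial_t\cT_\pm&\succeq(\cT_\pm+\cA)^\tp\cG^{-1}(\cT_\pm+\cA)+\cR,\label{eq:T_ineq}\\
\partial_t\cS&\succeq(\cS+\cA)^\tp\cG^{-1}(\cS+\cA)+\frac{\sigma^2}4\cI\cG^{-1}\cI+\cR.\label{eq:S_ineq}
\end{align}
Suppose that $\cR\succeq0$, as is the case for admissible data. Then $\cE(t)$ and $\int_0^t\cT_\pm(s)\diff s$ are matrix displacement convex, and
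\begin{equation}
\label{eq:trace}
\partial_tS\ge\frac1n\left(S^2+\frac{\sigma^2}4I^2\right).
\end{equation}
\end{theorem}

\begin{proof}
Since the $Z_a$ are divergence free,
\[
-\int Z_aZ_bu_t^\pm\diff\rho_t=\int Z_a\rho_t\,Z_bu_t^\pm=(\cT_\pm+\cA)_{ab}.
\]
The expansion $h\circ\gamma_{rw}=h+rZ_wh+\frac{r^2}2Z_wZ_wh+O(r^3)$ therefore gives
\begin{equation}
\label{eq:taylor}
\Psi_\pm(t,rw)=\frac{r^2}2\langle w,\cT_\pm w\rangle+O(r^3),\qquad\Xi_\pm(t,rw)=r(\cT_\pm+\cA)w+O(r^2).
\end{equation}
The first expansion may be differentiated in $t$, because the derivatives $\partial_t\partial_r^k\Psi_\pm(t,rw)$ are continuous. Evaluate \eqref{eq:HJ} at $rw$, divide by $r^2/2$, and let $r\to0$. This proves \eqref{eq:T_ineq}. Averaging over the two signs cancels the terms linear in $\cI$ and gives \eqref{eq:S_ineq}.

Assume $\cR\succeq0$. Let $\cM$ be $\cS$ or $\cT_\pm$, let $|w|=1$, and put $\eta:=\langle w,\cM w\rangle$. By \eqref{eq:G} and the antisymmetry of $\cA$,
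\[
\eta'\ge|(\cM+\cA)w|^2\ge\langle w,(\cM+\cA)w\rangle^2=\eta^2.
\]
The function $c(t):=\exp(-\int_0^t\eta)$ satisfies $c''=(\eta^2-\eta')c$, so it is concave.

For every matrix $\mathcal B$ the Cauchy--Schwarz inequality gives $\Tr[\mathcal B]^2\le\Tr[\cG]\Tr[\mathcal B^\tp\cG^{-1}\mathcal B]$. Since $\Tr[\cG]=n$, the trace of \eqref{eq:S_ineq} implies \eqref{eq:trace}.
\end{proof}

On $\R^n$, where $\cG=\Id$ and $\cA=0$, the inequalities \eqref{eq:T_ineq} and \eqref{eq:S_ineq} are \cite[Theorems 4.1 and 4.2]{Shenfeld}, including the remainder terms.

\begin{remark}[Rotating frames]
The Euclidean form of the inequality can be restored by a rotation. Let $\cO(t)$ be the orthogonal matrices solving $\partial_t\cO=\cO\cA$ with $\cO(0)=\Id$, and let $\tilde\cS:=\cO\cS\cO^\tp$. Then $\partial_t\tilde\cS=\cO(\partial_t\cS+\cA\cS-\cS\cA)\cO^\tp$. If $\cR\succeq0$, then \eqref{eq:S_ineq} and \eqref{eq:G} give $\partial_t\tilde\cS\succeq\tilde\cS^2+\cO\cA^\tp\cA\cO^\tp\succeq\tilde\cS^2$.
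\end{remark}

\subsection{Rigidity of matrix displacement convexity}
\label{subsec:rigidity}

\begin{theorem}[Characterization of normal homogeneous spaces]
\label{thm:rigidity}
Let $M$ be closed and fix $\sigma\ge0$. For a frame on $M$ the following are equivalent.
\begin{enumerate}[(i)]
\item The frame is Killing.
\item $\cE$ is matrix displacement convex along every nice flow with $U=W=0$ and $f$ non-decreasing.
\item $\partial_t\cS\succeq0$ along every nice free flow.
\end{enumerate}
Such a frame exists if and only if $M$ is normal homogeneous.
\end{theorem}

\begin{proof}
Theorem \ref{thm:matrix} gives (i)$\Rightarrow$(ii). A positive concave function is log-concave, so (ii)$\Rightarrow$(iii). Assume (iii), fix $Z=Z_w$, and use the notation of Lemma \ref{lem:general_frame}. Steps 1--4 show that $Z$ is a Killing field.

\emph{Step 1: a pointwise inequality.} By Lemma \ref{lem:free}, the right side of \eqref{eq:S_general} is nonnegative for every smooth $\theta$ and every smooth positive probability density $\rho$. Its first term is quadratic in $\theta$ and its second term does not involve $\theta$. Scaling $\theta$ gives $\int\Gamma(\theta)\diff\rho\ge0$, and since $\rho$ is arbitrary, $\Gamma(\theta)\ge0$ everywhere.

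Consider a point where $Z\ne0$, in coordinates with $Z=\partial_1$. The values of $\xi=(\partial_j\theta)_j$ and $\xi'=(\partial_1\partial_j\theta)_j$ at that point can be prescribed freely. So $v$ can be prescribed there with $v'=0$, and \eqref{eq:Gamma} yields
\begin{equation}
\label{eq:star}
g''(v,v)+\beta g'(v,v)+2g(Z,v)\diff\beta(v)\le0
\end{equation}
for all tangent vectors $v$ based in the open set $\Omega:=\{Z\ne0\}$.

\emph{Step 2: the Jacobian along almost every orbit.} Let $\chi_s$ be the flow of $Z$, which preserves $\Omega$, and let $J(s,x)$ be its Jacobian. Then $\int J(s,\cdot)=\operatorname{vol}(M)$ for all $s$. By Fatou's lemma, $\liminf_{k\to\infty}\frac1k\int_0^kJ(s,x)\diff s<\infty$ for almost every $x$. By Cauchy--Schwarz, $\int_0^kJ^{-1}\diff s\ge k^2/\int_0^kJ\diff s$. The same reasoning applies to negative times, so for almost every $x$
\begin{equation}
\label{eq:recurrent}
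\int_0^\infty\frac{\diff s}{J(s,x)}=\int_{-\infty}^0\frac{\diff s}{J(s,x)}=\infty.
\end{equation}

\emph{Step 3: $Z$ is divergence free on $\Omega$.} Fix $x\in\Omega$ satisfying \eqref{eq:recurrent}. Let $g_s:=(\chi_s^*g)_x$, a curve of inner products on $T_xM$. Its derivatives in $s$ are the pullbacks of the Lie derivatives of $g$. Write $z:=Z(x)$, $q(s):=g_s(z,z)>0$, and $\beta(s):=\beta(\chi_sx)=J'/J$. For $v\in T_xM$ define the smooth nonnegative function
\[
m_v(s):=\min_{\lambda\in\R}g_s(v+\lambda z,v+\lambda z)=g_s(v,v)-\frac{g_s(v,z)^2}{q(s)}.
\]
Fix $s_0$ and let $v_0=v+\lambda z$ attain the minimum at $s_0$, so that $g_{s_0}(v_0,z)=0$. The function $g_s(v_0,v_0)$ touches $m_v$ from above at $s_0$. Apply \eqref{eq:star} to the vector $\diff\chi_{s_0}(v_0)$. This vector is orthogonal to $Z$, so the last term vanishes, and $m_v''+\beta m_v'\le0$ at $s_0$. Thus $Jm_v'$ is non-increasing on $\R$.

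If $Jm_v'$ were negative somewhere, \eqref{eq:recurrent} would force $m_v(s)\to-\infty$ as $s\to+\infty$. If it were positive somewhere, the same would happen as $s\to-\infty$. Hence $m_v$ is constant for every $v$.

In a basis of $T_xM$ starting with $z$, the determinant of $g_s$ is $q(s)$ times the determinant of the Schur complement of that entry. The Schur complement represents the quadratic form $v\mapsto m_v(s)$, so it is constant. Therefore $J^2=q/q(0)$ and $\beta=q'/(2q)$. Now \eqref{eq:star} with $v=Z$ reads
\[
0\ge q''+\beta q'+2q\beta'=2q''-\frac{(q')^2}{2q}=\frac83\,q^{1/4}\big(q^{3/4}\big)''.
\]
A positive concave function on $\R$ is constant. So $q$ is constant and $\beta(x)=0$. By continuity, $\beta=0$ on all of $\Omega$.

\emph{Step 4: $Z$ is Killing.} On $\Omega$, \eqref{eq:star} now says $g''\preceq0$. For $x\in\Omega$ the function $s\mapsto g_s(v,v)$ is therefore concave and nonnegative on $\R$, hence constant. Thus $g'=0$ on $\Omega$, and by continuity on its closure. Off the closure $Z$ vanishes locally, so $g'=0$ there too. This proves (i).

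\emph{Step 5: existence of a Killing frame.} Let a Lie group $G$ with a bi-invariant metric act on $M$ by isometries, and let $Y_b$ be the Killing fields generated by an orthonormal basis of its Lie algebra. The differential of $\gamma\mapsto\gamma x$ at the identity is $w\mapsto\sum_bw^bY_b(x)$. By equivariance, all orbit maps are Riemannian submersions if and only if the $Y_b$ satisfy \eqref{eq:frame}. If $M$ is normal homogeneous, choose the basis adapted to the kernel of $w\mapsto\sum_bw^bY_b$ and discard the zero fields. The result is a Killing frame.

Conversely, let $(Z_a)$ be a Killing frame. The isometry group of $M$ is a compact Lie group, and its Lie algebra is identified with the space $\mathfrak k$ of Killing fields. Average over its Haar probability measure:
\[
\Theta:=\int\sum_a\gamma_*Z_a\otimes\gamma_*Z_a\diff\gamma\ \in\ \mathfrak k\otimes\mathfrak k.
\]
This tensor is symmetric and positive semidefinite, so $\Theta=\sum_bY_b\otimes Y_b$ with linearly independent $Y_b\in\mathfrak k$. Each family $(\gamma_*Z_a)_a$ satisfies \eqref{eq:frame}, hence so does $(Y_b)$.

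Since $\Theta$ is invariant under every $\gamma_*$, so are the span $\mathfrak g$ of the $Y_b$ and the inner product on $\mathfrak g$ making them orthonormal. Thus $\mathfrak g$ is an ideal of $\mathfrak k$, and the connected Lie subgroup $G$ with Lie algebra $\mathfrak g$ carries a bi-invariant metric. By the previous criterion its orbit maps are Riemannian submersions. Its orbits are therefore open, and $G$ acts transitively because $M$ is connected.
\end{proof}

The choice of functional is rigid as well. On $\R^n$, the time derivative of an internal energy $\int e(\rho_t)$ with pressure $p(r):=re'(r)-e(r)$ is the trace of
\[
\cS_p(t):=\int\nabla p(\rho_t)\otimes_S\nabla\theta_t=-\int p(\rho_t)\nabla^2\theta_t .
\]
The entropy corresponds to $p(r)=r$.

\begin{proposition}[Internal energies]
\label{prop:internal}
Let $n\ge2$, and let $p\in C^1(0,\infty)$ satisfy $|p(r)|+r|p'(r)|=O(r^\alpha)$ as $r\to0$, for some $\alpha>0$. Then $\int_0^t\cS_p$ is matrix displacement convex along every nice free flow on $\R^n$ with $\sigma=0$ if and only if $p(r)=cr$ for some $c\in[0,1]$.
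\end{proposition}

\begin{proof}
If $\eta'\ge\eta^2$ and $c\in[0,1]$, then $(c\eta)'\ge(c\eta)^2$. So sufficiency follows from Theorem \ref{thm:matrix}.

For necessity take $\theta_0=\frac12(ax_1^2+bx_2^2)$, and $\rho_0$ proportional to $e^{-|x/R|^{2k}}$ with $k\in\mathbb N$ and $R>0$. For small times the flow is nice, and $\rho_t$ is the image of $\rho_0$ under a linear map of determinant $j=(1+ta)(1+tb)$. Hence
\begin{gather*}
\eta(t):=(\cS_p)_{11}(t)=-\frac{aj}{1+ta}\int p(\rho_0/j),\\
\eta'(0)=a^2\int p(\rho_0)+a(a+b)\int\left[\rho_0p'(\rho_0)-p(\rho_0)\right].
\end{gather*}
Since $\eta'(0)\ge0$ for all real $a$ and $b$, the last integral vanishes. As $k\to\infty$, $\rho_0$ tends almost everywhere to the uniform density on the ball of radius $R$, and stays below a fixed multiple of $e^{-|x/R|^2}$. Dominated convergence gives $rp'(r)=p(r)$, where $1/r$ is the volume of that ball. As $R$ is arbitrary, $p(r)=cr$. Then $\eta'(0)\ge\eta(0)^2$ says $c\ge c^2$.
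\end{proof}

\subsection{Pointwise matrix differential inequalities and displacement convexity}
\label{subsec:pointwise}

In this subsection $M$ is closed. The following lemma replaces Jensen's inequality. Its first part is a case of Hamilton's tensor maximum principle \cite{Hamilton82}, and its second part is the analogue of Kadison's inequality \cite{Kadison}.

\begin{lemma}[Positivity of $\Pi_t^\pm$]
\label{lem:kadison}
Suppose $\sec\ge\kappa$, and let $A$ be a smooth symmetric tensor field.
\begin{enumerate}[(a)]
\item If $A\succeq0$, then $\Pi_t^\pm A\succeq0$.
\item $\Pi_t^\pm(A^2)\succeq(\Pi_t^\pm A)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In an orthonormal eigenbasis $(e_k)$ of a symmetric tensor $A$ with eigenvalues $(\lambda_k)$,
\begin{equation}
\label{eq:K_eigen}
\KK(A)_{ij}=\sum_k\bar R_{ikjk}(2\lambda_k-\lambda_i-\lambda_j).
\end{equation}

(a) After a reflection or a shift of time, both evolutions take the form
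\[
\partial_sA_s=\frac\sigma2\left(\Delta A_s+\KK(A_s)\right)+\nabla_{b_s}A_s,\qquad s\ge0,\qquad A_0\succeq0,
\]
for a vector field $b_s$. For $\epsilon>0$ the tensor $B_s:=A_s+\epsilon(1+s)\Id$ satisfies the same equation with $\epsilon\Id$ added to the right side. Suppose there is a first time at which $B_s$ has a unit null vector $v$ at some point. Then $\langle v,\partial_sB_s\,v\rangle\le0$. Extend $v$ by parallel transport along each geodesic through that point. Along each of them $\langle v,B_sv\rangle$ has a minimum at the point, so $\langle v,(\nabla_{b_s}B_s)v\rangle=0$ and $\langle v,(\Delta B_s)v\rangle\ge0$. In terms of the eigenvalues $\lambda_k\ge0$ and eigenvectors $e_k$ of $B_s$,
\[
\langle v,\KK(B_s)v\rangle=2\sum_k\lambda_k\bar R(v,e_k,v,e_k)\ge0.
\]
The equation now gives $0\ge\epsilon$, a contradiction. So $B_s\succ0$ for all $s$, and (a) follows as $\epsilon\to0$.

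(b) By \eqref{eq:K_eigen}, applied to $A$ and to $A^2$,
\[
\left[\KK(A^2)-A\KK(A)-\KK(A)A\right]_{ij}=2\sum_k\bar R_{ikjk}(\lambda_i-\lambda_k)(\lambda_j-\lambda_k).
\]
The associated quadratic form at $v$ equals $2\sum_k\bar R(v_k,e_k,v_k,e_k)\ge0$, where $v_k:=(A-\lambda_k\Id)v$. Also
\[
\Delta(A^2)-A\Delta A-(\Delta A)A=2\sum_k(\nabla_{e_k}A)^2\succeq0.
\]
The remaining terms of $\DD^\pm$ obey the Leibniz rule. Therefore, if $\DD^\pm A_s=0$ and $A_t=A$, then $\pm\DD^\pm(A_s^2)\succeq0$. By (a) and \eqref{eq:duhamel}, $\Pi_s^+(A_s^2)$ is non-decreasing on $[0,t]$ in the first case, and $\Pi_s^-(A_s^2)$ is non-increasing on $[t,\tau]$ in the second. Since $\Pi_0^+$ and $\Pi_\tau^-$ are the identity, comparing the endpoints proves (b).
\end{proof}

\begin{theorem}[Matrix differential inequalities for $\bT_\pm(t)$]
\label{thm:tensor}
Let $M$ be closed and $\kappa\in\R$. Suppose that $\sec\ge\kappa$, and that $\sigma=0$ or $\nabla\Ric=0$. Then along every nice flow, at every point of $M$,
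\begin{equation}
\label{eq:tensor_ineq}
\partial_t\bT_\pm\succeq\bT_\pm^2+\kappa\left(\Tr[\bV_\pm]\Id-\bV_\pm\right)\pm\sigma\kappa\left(n\bT_\pm-\Tr[\bT_\pm]\Id\right)+\Pi_t^\pm(\nabla^2V_t).
\end{equation}
Conversely, if for one $\sigma>0$ the inequality for $\bT_+$ holds along every nice free flow, then $\sec\ge\kappa$ and $\nabla\Ric=0$.
\end{theorem}

\begin{proof}
In \eqref{eq:tensor_der} the term with $\CC$ vanishes, and $\Pi_t^\pm[(\nabla^2u)^2]\succeq\bT_\pm^2$ by Lemma \ref{lem:kadison}(b). Moreover
\[
R(\cdot,\nabla u,\cdot,\nabla u)\succeq\kappa\left(|\nabla u|^2\Id-\nabla u\otimes\nabla u\right).
\]
By Lemma \ref{lem:kadison}(a) and \eqref{eq:Pi_trace}, the image of the left side under $\Pi_t^\pm$ dominates $\kappa(\Tr[\bV_\pm]\Id-\bV_\pm)$. This proves \eqref{eq:tensor_ineq}.

For the converse fix $x\in M$ and $v\in T_xM$, and choose a smooth $u$ with $\nabla u(x)=v$ and $\nabla^2u(x)=0$. Consider the flow \eqref{eq:bridge} with $\phi=1$ and $\psi=e^{u/\sigma}$. As $\tau\to0$, $\nabla u_0^+\to\nabla u$ in $C^\infty$. Since $\Pi_0^+$ is the identity, \eqref{eq:tensor_der} gives
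\begin{equation}
\label{eq:limit}
\bT_+(0,x)\to0,\qquad\bV_+(0,x)\to v\otimes v,\qquad\partial_t\bT_+(0,x)\to R(\cdot,v,\cdot,v)-\frac\sigma2\CC(v).
\end{equation}
Hence \eqref{eq:tensor_ineq} implies
\begin{equation}
\label{eq:necessary}
\bar R(\cdot,v,\cdot,v)-\frac\sigma2\CC(v)\succeq0\qquad\text{for all }v.
\end{equation}
The first term is quadratic in $v$ and the second is linear. Replace $v$ by $\pm\epsilon v$, divide by $\epsilon$, and let $\epsilon\downarrow0$. This gives $\CC=0$, and then \eqref{eq:necessary} gives $\sec\ge\kappa$. Finally $2\nabla_i\Ric_{jk}=\CC(e_k)_{ij}+\CC(e_j)_{ik}=0$.
\end{proof}

\begin{theorem}[Matrix displacement convexity of the entropy tensor]
\label{thm:tensor_entropy}
Let $M$ be closed and fix $\sigma>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\sec\ge0$ and $\nabla\Ric=0$.
\item $\partial_t\bS\succeq\bS^2$ along every nice free flow, for all $(x,y,\iota)$.
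\item $\bE$ is matrix displacement convex along every nice free flow.
\item $\partial_t\bS\succeq0$ along every nice free flow, for all $(x,y,\iota)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and write $A:=\bT_+(t,x)$ and $B:=\iota^{-1}\bT_-(t,y)\iota$. Theorem \ref{thm:tensor} with $\kappa=0$ and $V=0$ gives
\[
\partial_t\bS\succeq\frac12(A^2+B^2)=\bS^2+\frac14(A-B)^2,
\]
which proves (ii). For a unit vector $w$ one has $\langle w,\bS^2w\rangle\ge\langle w,\bS w\rangle^2\ge0$, so (ii)$\Rightarrow$(iii)$\Rightarrow$(iv).

Assume (iv). For the flows used in \eqref{eq:limit} the function $u_t^-$ is constant, so $\bT_-=0$ and $\bS=\frac12\bT_+(t,x)$. Thus \eqref{eq:necessary} holds with $\kappa=0$, and (i) follows as in the previous proof.
\end{proof}

\begin{remark}[The Lichnerowicz Laplacian is forced]
\label{rem:forced}
Let $\sigma>0$ and $\kappa=0$, and suppose that $\KK$ is replaced in the definition of $\Pi_t^+$ by another smooth field $\tilde\KK$ of linear maps on symmetric tensors. The choice $\tilde\KK=0$ corresponds to stochastic parallel transport. Repeat the computation \eqref{eq:limit} with $\nabla u(x)=0$ and $\nabla^2u(x)=-B$. At $(0,x)$, the tensor $\partial_t\bT_+-\bT_+^2$ tends to $\frac\sigma2(\tilde\KK-\KK)(B)$, which is odd in $B$. So $\partial_t\bT_+\succeq\bT_+^2$ can hold along all nice free flows only if $\tilde\KK=\KK$.
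\end{remark}

\section{Intrinsic dimensional functional inequalities}
\label{sec:applications}

The passage from convexity to log-determinant bounds follows \cite{ES,Shenfeld}.

\begin{lemma}
\label{lem:logdet}
Let $\cM(t)$, $t\in[0,\tau]$, be a continuous curve of symmetric matrices such that $\int_0^t\cM$ is matrix displacement convex. Then $\Id-\tau\cM(0)$ and $\Id+\tau\cM(\tau)$ are positive definite, and
\[
-\log\det(\Id-\tau\cM(0))\le\int_0^\tau\Tr[\cM(t)]\diff t\le\log\det(\Id+\tau\cM(\tau)).
\]
\end{lemma}

\begin{proof}
For a unit vector $w$ let $\eta:=\langle w,\cM w\rangle$ and $c(t):=\exp(-\int_0^t\eta)$. The concave function $c$ lies below its tangents at $0$ and at $\tau$, so
\[
0<c(\tau)\le1-\tau\eta(0),\qquad1\le c(\tau)(1+\tau\eta(\tau)).
\]
Take logarithms. Sum the first inequality over an orthonormal eigenbasis of $\cM(0)$, and the second over one of $\cM(\tau)$.
\end{proof}

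\begin{theorem}[Entropy growth]
\label{thm:growth}
For a Killing frame and a nice flow with admissible data,
\[
-\log\det(\Id-\tau\cS(0))\le E(\tau)-E(0)\le\log\det(\Id+\tau\cS(\tau)).
\]
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:matrix} and Lemma \ref{lem:logdet}.
\end{proof}

\subsection{Viscous flows}

The next bound resembles the shift Harnack inequalities for diffusion semigroups of Wang \cite{Wang} and Altschuler--Chewi \cite{AC}. For free flows on $\R^n$ it can also be seen by writing $\rho_t$ as a mixture of marginals of Brownian bridges. The point here is that it holds with the same constant for all admissible couplings.

\begin{theorem}[Turnpike property in relative entropy]
\label{thm:turnpike}
Consider a Killing frame and a nice flow with $\sigma>0$ and admissible data. For $0<t<\tau$ let $k_t:=\frac1\sigma\left(\frac1t+\frac1{\tau-t}\right)$. Then for all $w\in\R^N$,
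\begin{equation}
\label{eq:turnpike}
\int\log\frac{\rho_t}{\rho_t\circ\gamma_w}\diff\rho_t\le\frac{k_t}2|w|^2.
\end{equation}
Consequently $\cI(t)\preceq k_t\Id$, and for every Borel set $B$ of positive volume,
\begin{equation}
\label{eq:vacuum}
\rho_t(\gamma_wB)\ge\exp\left(-\frac{\frac12k_t|w|^2+\log2}{\rho_t(B)}\right).
\end{equation}
On $\R^n$ the constant in \eqref{eq:turnpike} is optimal for every $t$ and every $w\neq0$.
\end{theorem}

\begin{proof}
Let $r(s)$ be an affine function. By Theorem \ref{thm:HJ} and \eqref{eq:radial},
\[
\frac{\diff}{\diff s}\Psi_\pm(s,r(s)w)\ge\frac12|\Xi_\pm|^2+r'\langle w,\Xi_\pm\rangle\ge-\frac12(r')^2|w|^2.
\]
Integrate this for $\Psi_+$ over $[t,\tau]$ with $r(s)=\frac{\tau-s}{\tau-t}$, and for $\Psi_-$ over $[0,t]$ with $r(s)=\frac st$. Since $\Psi_\pm(s,0)=0$,
\[
\Psi_+(t,w)\le\frac{|w|^2}{2(\tau-t)},\qquad\Psi_-(t,w)\ge-\frac{|w|^2}{2t}.
\]
Now $u_t^+-u_t^-=\sigma\log\rho_t$ and $\int Z_w\log\rho_t\diff\rho_t=0$. So $\Psi_+-\Psi_-$ is $\sigma$ times the left side of \eqref{eq:turnpike}, and \eqref{eq:turnpike} follows. Letting $w\to0$ and using \eqref{eq:taylor} gives $\cI(t)\preceq k_t\Id$.

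Let $a:=\rho_t(B)$ and $b:=\rho_t(\gamma_wB)=\int_B\rho_t\circ\gamma_w$. By Jensen's inequality on $B$ and on its complement, the left side of \eqref{eq:turnpike} is at least
\[
a\log\frac ab+(1-a)\log\frac{1-a}{1-b}\ge-a\log b-\log2,
\]
where the second term on the left is omitted if $a=1$. This gives \eqref{eq:vacuum}.

For optimality on $\R^n$, define $(\rho_t,\theta_t)$ as in \eqref{eq:bridge}, with $\phi_t$ and $\psi_t$ the centered Gaussian densities of variances $\sigma(t+\epsilon)$ and $\sigma(\tau-t+\epsilon)$. This is a nice free flow. The left side of \eqref{eq:turnpike} equals $\frac{|w|^2}{2\sigma}\big(\frac1{t+\epsilon}+\frac1{\tau-t+\epsilon}\big)$, which tends to the right side as $\epsilon\to0$.
\end{proof}

\subsection{Entropic interpolation flows}

Let $\PP_t:=e^{t\Delta/2}$ be the heat semigroup on functions, and $\QQ_t:=e^{t\Delta_L/2}$ the Lichnerowicz semigroup on symmetric tensors. On $\R^n$, where $\QQ_t$ acts entrywise as $\PP_t$, the following inequalities are due to Eskenazis--Shenfeld \cite{ES}. The positivity of the first matrix is Hamilton's estimate \cite{Hamilton93}.

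\begin{theorem}[Intrinsic dimensional local logarithmic Sobolev inequalities]
\label{thm:LSI}
Let $M$ be closed with $\sec\ge0$ and $\nabla\Ric=0$. Let $h>0$ be smooth and $\tau>0$. Then at every point of $M$ the two matrices below are positive definite, and
\begin{align*}
-\frac{\PP_\tau h}2\log\det\left(\Id+\tau\nabla^2\log\PP_\tau h\right)
&\le\PP_\tau(h\log h)-\PP_\tau h\log\PP_\tau h-\frac\tau2\Delta\PP_\tau h\\
&\le\frac{\PP_\tau h}2\log\det\left(\Id-\tau\frac{\QQ_\tau(h\nabla^2\log h)}{\PP_\tau h}\right).
\end{align*}
\end{theorem}

\begin{proof}
Use the flow \eqref{eq:bridge} with $\sigma=1$, $\phi=1$, $\psi=h$, and take $\kappa=0$. Then $\psi_t=\PP_{\tau-t}h$, and $u_t^+=\log\psi_t$ up to a constant. The Leibniz rule gives $(\partial_t+\frac12\Delta_L)(\psi_tA_t)=\psi_t\DD^+A_t$. Hence $\Pi_t^+A=\QQ_t(\psi_tA)/\PP_\tau h$, and
\[
\bT_+(0)=-\nabla^2\log\PP_\tau h,\qquad\bT_+(\tau)=-\frac{\QQ_\tau(h\nabla^2\log h)}{\PP_\tau h}.
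\]
Since $\Tr[\QQ_tA]=\PP_t\Tr[A]$,
\[
\PP_\tau h\,\Tr[\bT_+(t)]=\PP_t\left(\frac{|\nabla\psi_t|^2}{\psi_t}-\Delta\psi_t\right)=2\,\partial_t\PP_t(\psi_t\log\psi_t)-\Delta\PP_\tau h.
\]
So the middle expression in the theorem equals $\frac12\PP_\tau h\int_0^\tau\Tr[\bT_+(t)]\diff t$. By Theorem \ref{thm:tensor}, $\partial_t\bT_+\succeq\bT_+^2$, so $\int_0^t\bT_+$ is matrix displacement convex at each point. Lemma \ref{lem:logdet} completes the proof.
\end{proof}

\end{document}
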